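\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\Z{\mathcal Z}
\def\ve{\varepsilon}
\def\ba{\mathbf a}
\def\by{\mathbf y}
\def\bg{\mathbf g}
\def\one{\mathbf 1}
\def\uA{\underline A}
\def\uC{\underline C}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\v{\par\medskip\noindent}
\def\qed{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf Generic Regularity and Structural Stability of Dissipative
Solutions to a Nonlinear Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dissipative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$, with $c'>0$.
For an open dense set of $\C^3$ initial data, of arbitrary size, we prove that
on a given time interval the singular set is a finite union of characteristic
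arcs, whose pattern is preserved by small perturbations of the data. This
confirms a conjecture of Bressan and Chen. The main step is to rule out, by a
multiscale random perturbation, infinite cascades of singularities reflected
between the two characteristic families.
\end{abstract}

\section{Introduction}

The variational wave equation
\bel{1.1} u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x=0 \eeq
arises in the theory of nematic liquid crystals. Solutions with smooth data
\bel{1.2} u(x,0)=u_0(x),\qquad u_t(x,0)=u_1(x) \eeq
can develop an unbounded gradient in finite time \cite{GHZ}. They can then be
continued either by conserving the energy \cite{BZ,HR,BCZ}, or by dissipating
the part of it that concentrates \cite{ZZ1,ZZ2,BH}.

In characteristic coordinates, conservative solutions are described by a
semilinear system with smooth coefficients \cite{BZ}. Applying Thom's
transversality theorem to this system, Bressan and Chen \cite{BC} showed that
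generic conservative solutions are $\C^2$ outside finitely many curves. Their
singularities were described in \cite{BHY}; see \cite{ACHS} for recent work on
related equations by the same method.

It was conjectured in \cite{BC} that generic dissipative solutions are also
piecewise regular. In \cite{BHY} it was asked whether structurally stable
dissipative solutions arise from an open dense set of $\C^3$ data. The
obstruction is that the semilinear system for dissipative solutions, found in
\cite{BH}, has discontinuous source terms. As shown in \cite{BHY}, a new singular
curve emits a weaker singularity along the opposite family of characteristics.
This can later be absorbed by a singular curve of its own family, create new
singular curves, and emit further singularities. Such a cascade could conceivably
accumulate in finite time. For conservation laws, generic finiteness of shocks
holds in the scalar convex case \cite{S} and for a special system \cite{DG},
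but it is known to fail for some systems \cite{CS}.

The present paper answers both questions positively, for the increasing wave
speeds considered in \cite{BH}. The result is Theorem~2 in Section~3.

Singularities can accumulate in this way only at a point where both
$u_t+cu_x$ and $u_t-cu_x$ blow up. Near such a point we have no smooth dependence
on the data. In place of transversality we use a weaker property: a perturbation of
$u_1$ of size $\sigma$, on an interval of length slightly larger than $\sqrt\sigma$,
shifts the graph of the blow-up threshold rigidly, up to an error $o(\sigma)$.
Independent random perturbations at all scales then give a bound on the expected
number of these points. This averaging is modeled on Wegner's estimate for random
operators \cite{W}. We also use Minty's parametrization of monotone graphs
\cite{M}, and we deduce density from an almost sure statement, as in \cite{HSY}.

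Section~2 recalls the system of \cite{BH} and puts it in polynomial form.
Section~3 states the main theorem and shows that nondegenerate singularities
are stable. Section~4 estimates the effect of a localized perturbation, and
Section~5 treats random data. The proof is completed in Section~6.

Throughout, dissipative solutions are those given by the semilinear system of
\cite{BH}. We do not address uniqueness within larger classes of weak solutions,
nor the case where $c'$ changes sign.

\section{Review of the equations}

The wave speed will satisfy
\begin{itemize}
\item[{\bf (A)}] The function $c$ is smooth and uniformly positive, $c'>0$, and
$c'/c$ is bounded.
\end{itemize}
Initial data $d=(u_0,u_1)$ are taken in the Banach space
$\U=(\C^3(\R)\cap H^1(\R))\times(\C^2(\R)\cap{\bf L}^2(\R))$.
Let $R=u_t+cu_x$ and $S=u_t-cu_x$, with initial values $R_0,S_0$. We give the
label $X$ to the backward characteristic starting at $x=X$, and the label $Y$ to
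the forward characteristic starting at $x=-Y$. For the variables
\[ w=2\arctan R,\quad z=2\arctan S,\quad p=\frac{1+R^2}{X_x},\quad q=\frac{1+S^2}{-Y_x}, \]
the dissipative system is
\bel{BH}
\begin{aligned}
w_Y&=\theta\,\tfrac{c'}{8c^2}(\cos z-\cos w)q,&
z_X&=\theta\,\tfrac{c'}{8c^2}(\cos w-\cos z)p,\\
p_Y&=\theta\,\tfrac{c'}{8c^2}(\sin z-\sin w)pq,& q_X&=-p_Y,\\
u_X&=\tfrac{\sin w}{4c}\,p,& u_Y&=\tfrac{\sin z}{4c}\,q,\\
x_X&=c\,t_X=\tfrac{1+\cos w}{4}\,p,& -x_Y&=c\,t_Y=\tfrac{1+\cos z}{4}\,q.
\end{aligned}\eeq
Here $\theta=1$ if $\max\{w,z\}<\pi$, and $\theta=0$ otherwise. The data are
assigned on the line $X+Y=0$, where $x=X$, $t=0$, $p=1+R_0^2$, $q=1+S_0^2$.
Up to a relabeling of characteristics, the following is proved in \cite{BH}.

\v{\bf Theorem 1.} {\it Let {\bf (A)} hold and let $d\in\U$. Then (\ref{BH})
has a solution on $\{X+Y\ge0\}$. For every such solution, the points $(x,t,u)(X,Y)$
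form the graph of a weak solution of (\ref{1.1})--(\ref{1.2}) with nonincreasing
energy.}

\v These weak solutions will be called {\it dissipative}. After a change on a null
set, we may assume that (\ref{BH}) holds in integral form on every line.

Vertical lines in the $X$-$Y$ plane will be called {\it columns}, and horizontal
lines {\it rows}. The reflection $x\mapsto-x$ exchanges them. Every statement below
thus has a mirror version, which we use freely. For $P=(X_*,Y_*)$ we write
\[ \Delta(P)=\{X+Y\ge0,\ X\le X_*,\ Y\le Y_*\},\qquad \Delta_L=\Delta((L,L)). \]
The equations on $\Delta(P)$ involve only the data on $[-Y_*,X_*]$.
We work on a fixed large triangle, with data in a bounded set. The letters $K$ and
$\kappa$ denote large and small positive constants, and $f\asymp g$ means that $f$
and $g$ have the same sign and comparable size. When two solutions $U,\tilde U$ are
compared, we write $\delta f=\tilde f-f$.

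The identity $p_Y+q_X=0$ bounds the integrals of $p$ on rows and of $q$ on columns.
Since $|(\log p)_Y|\le Kq$, it follows that $p$, $q$ and $u$ are bounded a priori.

\subsection{A polynomial form.}
Define
\[ V=(A,B)=\frac{\sqrt p}{c^{1/4}}\Bigl(\cos\frac w2,\sin\frac w2\Bigr),\qquad
W=(C,D)=\frac{\sqrt q}{c^{1/4}}\Bigl(\cos\frac z2,\sin\frac z2\Bigr),\qquad
v=\int_0^u2\sqrt{c}, \]
and regard $\gamma=c'/(8c^{3/2})>0$ as a function of $v$. With $H=\one_{]0,\infty[}$,
a direct computation turns (\ref{BH}) into
\bel{sys}
\begin{aligned}
A_Y&=-\mu B,& B_Y&=-mA_+,&&\mu=\gamma C_+^2,\quad m=\gamma H(C)D^2,\\
C_X&=-\gamma A_+^2D,& D_X&=-\gamma H(A)B^2C_+,&& v_X=A_+B,\quad v_Y=C_+D.
\end{aligned}\eeq
In (\ref{sys}) we let $A$ and $C$ continue to negative values. The variables of
(\ref{BH}) are recovered from $A_+,B,C_+,D$. On the initial line,
$V=c(u_0)^{-1/4}(1,R_0)$ and $W=c(u_0)^{-1/4}(1,S_0)$.

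We also need an approximation with unique solutions. The {\it $\ve$-system},
$\ve>0$, is obtained from (\ref{sys}) by three changes.
\begin{itemize}
\item $H$ is replaced by the continuous function equal to $0$ on $]-\infty,-\ve]$,
equal to $1$ on $[0,\infty[$, and affine in between. We still denote it by $H$.
\item $\gamma$ and the four squares are truncated outside their a priori range.
\item $v$ is the average of the two values obtained by integrating from the initial
line along the row and along the column.
\end{itemize}
By Picard iteration this system has a unique solution, which is continuous and
depends continuously on the data. The $0$-system is (\ref{sys}) itself.
Uniformly for $\ve\ge0$, all variables are bounded, $V$ is Lipschitz in $Y$, $W$ is
Lipschitz in $X$, and $v$ is Lipschitz.

\subsection{Distance to blow-up.}
Fix $(X,Y)$ and set $\tau(Y')=\int_{Y'}^Y\mu$. Along the column, let $(\alpha,\beta)$ solve
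\[ \alpha_{Y'}=-\mu\beta,\qquad \beta_{Y'}=-m\alpha,\qquad (\alpha,\beta)(Y)=(0,1), \]
where $\mu=m=0$ below the initial line. Then $1\le\beta\le K$ and $\alpha\asymp\tau$.
Let $(\alpha_0,\beta_0)$ be the values on the initial line and put
$\Theta=\alpha_0/\beta_0$. Thus $1/\Theta$ is the initial value of $R$ which would
blow up exactly at height $Y$. Fix $M\ge1+\sup|R_0|+\sup|S_0|$ and define
\[ a(X,Y)=\min\{1/\Theta,M\}-R_0(X). \]
Let $b$ be the mirror quantity, and $\ba=(a,b)$.

\v{\bf Lemma 1.} {\it The following holds uniformly for small $\ve\ge0$.

{\rm(i)} If $A\le\kappa$ then $B\ge\kappa$. Hence $H(A)$ is nonincreasing along
columns, and
\bel{key} \int C_+^2\,\one_{\{|A|\le e\}}\,dY\le Ke,\qquad\qquad
\tau(Y')\le K\bigl(A_+(X,Y')+e\bigr)\quad\hbox{if }A(X,Y)\ge-e. \eeq

{\rm(ii)} For two columns $X,\tilde X$, possibly of different solutions,
\bel{var} \tilde a(\tilde X,Y)-a(X,Y)+\tilde R_0(\tilde X)-R_0(X)
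=\int^Y\bigl[\varpi_1(\tilde m-m)-\varpi_2(\tilde\mu-\mu)\bigr]dY', \eeq
where $0\le\varpi_1\le K\tau\tilde\tau$ and $0\le\varpi_2\le K$.

{\rm(iii)} One has $a\asymp A$ and
\bel{mono} -KC_+^2\le a_Y\le0,\qquad
a(X',Y)\le a(X,Y)+K(X'-X)\quad\hbox{for }X<X'. \eeq}

\noindent{\bf Proof.} While $A\ge0$, the equations for $V$ are linear. Solving them
backward expresses the initial value of $A$, which is uniformly positive, as a
combination of $A$ and $B$ with coefficients in $[0,K]$. Once $A\le0$, the component
$B$ is constant. This proves the first claim in (i). Therefore
$A_Y\le-\kappa C_+^2$ where $A\le\kappa$, and the rest of (i) follows.

Differentiating $\alpha\tilde\beta-\tilde\alpha\beta$ gives
\[ \beta_0\tilde\beta_0(\tilde\Theta-\Theta)=
\int\bigl[(\tilde\mu-\mu)\beta\tilde\beta-(\tilde m-m)\alpha\tilde\alpha\bigr]dY'. \]
Since $\min\{1/\Theta,M\}$ is Lipschitz and nonincreasing in $\Theta$, this yields (ii).
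It also shows that $\Theta_Y=\mu/\beta_0^2$.

While $A\ge0$, the Wronskian $A\beta-B\alpha$ is constant, so that
$A=c(u_0)^{-1/4}\beta_0(1-R_0\Theta)$. Afterwards, both $A$ and $1-R_0\Theta$ decrease
from zero at a rate comparable to $\mu$. Hence $A\asymp1-R_0\Theta\asymp a$. Finally,
$\mu$ and $\gamma D^2$ are Lipschitz in $X$, while $H(C)$ is nonincreasing in $X$.
Thus (\ref{var}) implies the last inequality in (\ref{mono}). \qed

\section{Singularities of dissipative solutions}

For a solution of (\ref{sys}) we introduce
\[ \phi=AB_X-BA_X,\qquad\qquad\psi=CD_Y-DC_Y. \]
Where $A>0$ and $C>0$, these are positive multiples of $w_X$ and $z_Y$. We
distinguish three types of singular points.
\begin{itemize}
\item[{\bf(1)}] {\it $w$-points}, where $A=0<C$.
\item[{\bf(2)}] {\it $z$-points}, where $C=0<A$.
\item[{\bf(3)}] {\it Crossings}, where $A=C=0$.
\end{itemize}
Vertices are defined recursively. A $w$-point is a {\it vertex} if $A_X=0$ there,
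or if a $z$-vertex lies below it on the same column. The mirror rule defines
$z$-vertices. A column is {\it marked} above a $z$-vertex, and a row is marked to the
right of a $w$-vertex. The marked lines are those that carry weak singularities.

\v{\bf Theorem 2.} {\it Let {\bf (A)} hold and let $T>0$. There is an open dense set
$\D\subset\U$ such that, for data in $\D$, the dissipative solution on
$\R\times[0,T]$ is unique and has the following properties.
\begin{itemize}
\item[(i)] The set $\Sigma$ of points near which $u$ is not $\C^2$ is a finite union
of characteristic arcs. Each arc is either {\rm strong}, meaning that $u_x$ blows up
along it, or {\rm weak}, meaning that $u$ is $\C^1$ near it, away from strong arcs.
\item[(ii)] Apart from endpoints on the line $t=T$, the arcs begin, end, or meet at
finitely many points. Each of these is either a transversal intersection of one
forward and one backward arc, or the image of a vertex. At a $w$-vertex, a strong
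backward arc is born, or two of them merge into one, or one of them continues. At most
one weak backward arc ends there, and exactly one weak forward arc starts there.
The mirror statement holds at $z$-vertices.
\item[(iii)] The singular set is structurally stable. For all nearby data, $\Sigma$ is
the image of one and the same finite graph, by an embedding which depends continuously
on the data and preserves the types of all arcs and nodes.
\end{itemize}}

\v{\bf Remark 1.} Intersecting the sets $\D$ for $T=1,2,\ldots$, one obtains a
residual set of data for which (i) and (ii) hold on every bounded time interval.

\v We now define the local structure that will be propagated. Below, $\bar P$ denotes
a point whose coordinates are both strictly larger than those of $P$.

Let $P=(X_*,Y_*)$ be a point where $C\ne0$ or $A<0$, for the datum $d$. We say that
the column is {\it tame} at $P$ if, for $\tilde d$ near $d$, the solution is unique on
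some $\Delta(\bar P)$, and near $(P,d)$ the function $V$ is continuous in
$(X,Y,\tilde d)$ and one of the following holds.
\begin{itemize}
\item[{\bf(T1)}] No column is marked. The derivatives $V_X$ and $\phi_X$ exist and are
continuous in $(X,Y,\tilde d)$.
\item[{\bf(T2)}] Exactly one column $X=X_v(\tilde d)$ is marked, where $X_v$ is
continuous and $X_v(d)=X_*$. Off this column, $V_X$ and $\phi_X$ are continuous as in
(T1). From each side, $\phi$ extends continuously up to this column, with limits
$\phi^\pm\in\,]-\infty,+\infty]$.
\end{itemize}
A point $P$ is {\it regular} for $d$ if, for all data in a neighborhood of $d$, the
following conditions and their mirror versions hold on some $\Delta(\bar P)$.
\begin{itemize}
\item[{\bf(R1)}] The solution is unique. Solutions of the $\ve$-system, $\ve\ge0$,
converge to it uniformly as $\ve\to0$ and their data converge to its data. Columns are
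tame wherever $C\ne0$ or $A<0$.
\item[{\bf(R2)}] At a $w$-point one has $(\phi,\phi_X)\ne(0,0)$ if the column is
unmarked, and $\phi^+\ne0$, $\phi^-\ne0$ if it is marked. At a $w$-vertex, the row is
not already marked.
\item[{\bf(R3)}] At a crossing $(X,Y)$ the column is unmarked, and
$|A(X-r,Y)|\ge r^{1.1}$ for all small $r>0$.
\end{itemize}
By definition, the regular pairs $(P,d)$ form an open set.

\v{\bf Proposition 1.} {\it Points near the initial line are regular. Assume that all
points of $\Delta(P)\setminus\{P\}$ are regular. If $C(P)\ne0$, then the column is tame
at $P$. If (R2), (R3) and their mirror versions hold at $P$, then $P$ is regular.}

\v The proof occupies the rest of this section. Every point strictly below $P$, or
strictly to its left, is regular. Hence it suffices to verify (R1)--(R3) on a small
rectangle around $P$, whose bottom and left sides lie in regular triangles.

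\subsection{Derivatives along a column.}

{\bf Lemma 2.} {\it Consider the columns through an interval of the row $Y=Y_0$, on
which $V$ is $\C^1$. Assume that the zeros of $C$ with $A\ge0$ on these columns lie on
finitely many $\C^1$ graphs $Y=f_i(X)$, where $\psi\ne0$. Then $V_X$ exists off these
graphs, and
\bel{phi} \phi(X,Y)=\phi(X,Y_0)+\int_{Y_0}^YH(C)\,G\,dY'+\sum_{f_i(X)<Y}j_i(X), \eeq
where
\[ G=\gamma'A_+B\,(B^2C^2-A^2D^2),\qquad\qquad
j_i=\frac{\gamma^2A_+^4D^4}{|\psi|}\bigl(X,f_i(X)\bigr). \]
If $\phi(\cdot,Y_0)$ and the $j_i$ are $\C^1$, then $\phi_X$ exists off the graphs as
well. The derivatives $V_X,\phi_X$ depend continuously on parameters, provided that
these ingredients do, that $V,v$ do uniformly, and that $W$ does in measure on each column.}

\v{\bf Proof.} For fixed $X$, the function $V$ solves an ODE in $Y$. Its coefficients
$\mu$ and $\gamma D^2$ are Lipschitz in $X$, and the factor $H(C)$ switches at the
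heights $f_i(X)$. Where $A<0$, the coefficients do not depend on $X$. Apart from the
switches, differentiability in $X$ can fail only where $A=0<C$, hence at no more than
one point of the column. We can therefore differentiate the integral equation, and find
\[ \phi_Y=\mu_XB^2-m_XA_+^2. \]
Between the graphs, inserting (\ref{sys}) gives $H(C)G$, because the terms containing
$\gamma^2$ cancel. Since $H(C)$ is nonincreasing in $X$, each graph contributes
$\gamma D^2A_+^2|f_i'|$. On the graph one has $\psi=-DC_Y$, so that
$|f_i'|=\gamma A_+^2D^2/|\psi|$. This proves (\ref{phi}). The other statements follow
by differentiating (\ref{phi}) and by dominated convergence. \qed

Notice that only $B_X$ jumps across the graphs, while $A_X$ is continuous. Moreover,
$\phi$ is constant along a column once $A\le0$.

Near the initial line one has $A,C\ge\kappa$, and the system has smooth coefficients.
On this line
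\bel{phi0} \phi=c(u_0)^{-1/2}R_0'+\gamma\,c(u_0)^{-1}(R_0^2-S_0^2), \eeq
which is a $\C^1$ function. Hence points near this line are regular.

\subsection{Points other than crossings.}
By symmetry we can assume $C(P)\ne0$. From now on we write
$\uA=\min\{A_+,\tilde A_+\}$ and $\uC=\min\{C_+,\tilde C_+\}$.

\v{\bf 1.} Choose a rectangle $Q$ around $P$, of small width $r$, on which
$|C|\ge|C(P)|/2$ for all solutions with small $\ve\ge0$ and data near $d$. This is
possible because $C$ is Lipschitz in $X$. Compare an exact solution $U$ with one of
these solutions, $\tilde U$. Let $\delta_0$ be $\ve$ plus the maximum of $|\delta U|$ on
the two regular triangles, and set, on $Q$,
\[ E_V=\int\sup_Y|\delta V|\,dX,\qquad E_W=\int\sup_X|\delta W|\,dY. \]
In $Q$ one has $\delta H(C)=0$. By (\ref{key}),
$\int\uC\,|\delta H(A)|\,dY\le K(\sup_Y|\delta A|+\ve)$. Gronwall's inequality gives
\bel{L1}\begin{gathered}
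\sup|\delta V|\le K(\delta_0+E_W+\sup|\delta v|),\qquad
E_W\le K(\delta_0+E_V+r\sup|\delta v|),\\
\sup|\delta v|\le K(\delta_0+E_V+E_W).\end{gathered}\eeq
Since $E_V\le r\sup|\delta V|$, all these quantities are at most $K\delta_0$. Hence
solutions are unique, $V$ and $v$ are uniformly stable, and $W$ is stable in measure.
By Lemma~2, applied with no graphs, the column is tame at $P$. Moreover, $W$ is
uniformly stable whenever the $w$-points of $U$ form a null set on each row of $Q$.

If $A(P)\ne0$, the mirror argument shows that the row is tame. If $C(P)<0$, then $V$ and
$v$ are locally independent of $Y$, so that the row is again tame. In both cases $P$ is
regular.

\v{\bf 2.} Let $P$ be a $w$-point where (R2) holds. Near $P$ one has $A_Y\le-\kappa$,
so the set $\{A=0\}$ is a continuous graph $Y=Y^w(X)$. Along it, off the marked column,
one has $A_X=-\phi/B$.

If $P$ is not a vertex, then $\phi\ne0$ on this graph, for all nearby data. If $P$ is a
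vertex, then by (R2) and tameness each nearby datum has exactly one vertex near $P$.
This vertex depends continuously on the datum, and on each side of it $\phi$ has a
fixed sign along the graph. In both cases each row contains finitely many zeros of $A$.
Hence $W$ is continuous and uniformly stable. The graph consists of one or two strictly
monotone arcs, with slope $-\phi/(\gamma B^2C^2)$.

We now apply the mirror version of Lemma~2. If $P$ is not a vertex, the graph adds to
$\psi$ a term $\gamma^2C^4B^4/|\phi|$, which is continuous, and is $\C^1$ off a marked
row. The rows thus keep their type, (T1) or (T2). If $P$ is a vertex, the rows enter $Q$
with type (T1), by (R2). Each arc adds such a term on one side of the row through the
vertex. This term has a limit in $[0,+\infty]$, depending continuously on the datum.
The rows thus leave with type (T2). Condition (R2) persists nearby, and $P$ is regular.

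\subsection{Points where two singular curves cross.}
Let $P=(X_*,Y_*)$ be a crossing where (R3) and its mirror version hold.

\v{\bf 1.} Fix $Y_0<Y_*$ such that $C(X_*,\cdot)\ne0$ on $[Y_0,Y_*[$. We claim that, for
small $r$,
\[ C\ne0\qquad\hbox{on }[X_*-r,X_*]\times[Y_0,Y_*-r]. \]
If $C>0$ on the column, this follows from the monotonicity of $H(C)$. If $C<0$, then
$A=0$ on this part of the column. Hence $A_+\le Kr$ on the rectangle, and $C$ varies by
$O(r^3)$ along its rows. The claim then follows from (R3).

By Lemma~2, the functions $V$ and $\phi$ are therefore $\C^1$ on the bottom side of the
square $[X_*-r,X_*]\times[Y_*-r,Y_*]$, with norms bounded independently of $r$. On this
side $\phi=\phi_*+O(r)$, for a constant $\phi_*$. The mirror statement holds on the left
side, with a constant $\psi_*$. It follows that $|A|,|C|\le Kr$ in the square, so that
$A$ varies by $O(r^3)$ along its columns. If $\phi_*=0$, the identity
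$(A/B)_X=-\phi/B^2$ would give $A(X_*-r,Y_*)=O(r^2)$, against (R3). Hence
$\phi_*\ne0$, and likewise $\psi_*\ne0$.

Enlarge the square slightly, upward and to the right, to a rectangle $Q$ which does not
contain its top and right sides. For all nearby data, the bottom and left sides of $Q$
have type (T1), with $|A_X|\ge\kappa$ and $|C_Y|\ge\kappa$ respectively. In $Q$ one has
$|A|,|C|\le Kr$ and $B,D\ge\kappa$. The constants do not depend on $r$.

\v{\bf 2.} Take any exact solution with such data, and two columns $X,\tilde X$ in $Q$.
Let $\mathfrak m$ be the measure of the set of rows on which the values of $H(C)$ on the
two columns differ. On these rows $|C(X,Y)|\le Kr^2|\tilde X-X|$. By Gronwall's
inequality, the difference of $V$ between the two columns is
$O(|\tilde X-X|+\mathfrak m)$. Hence the difference of $A$ changes along $Q$ by at most
\bel{dA} Kr\,(|\tilde X-X|+\mathfrak m). \eeq
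Let $\Gamma(s)$ be the supremum of the diameters of the sets $\{|A|\le s\}$ on rows and
$\{|C|\le s\}$ on columns of $Q$. By (\ref{dA}) and its mirror version,
\[ \kappa\,\Gamma(s)\le2s+Kr\,\Gamma(s)+Kr\,\Gamma\bigl(Kr^2\Gamma(s)\bigr). \]
Set $K_*=2+4/\kappa$. The bound $\Gamma(s)\le K_*s$ is trivial for $s\ge r$. If it holds
for $s\ge s_0$, then for $s\ge s_0/2$ and small $r$ the above inequality gives
$\kappa\Gamma(s)\le2s+4KrK_*s\le\kappa K_*s$. By induction, $\Gamma(s)\le K_*s$ for all
$s>0$.

Thus $\mathfrak m\le Kr^2|\tilde X-X|$. It follows that $V,W$ are Lipschitz in $Q$, that
$A$ is bi-Lipschitz in $X$, and that $C$ is bi-Lipschitz in $Y$. Their zero sets are
graphs $X=g(Y)$ and $Y=f(X)$, with Lipschitz constant $Kr^2$. They meet at a single
point $(X_c,Y_c)$.

If $\tilde U$ solves the $\ve$-system, then in $Q$
\[ \int\uA\,|\delta H(C)|\,dY\le Kr\,\Gamma(\sup|\delta C|+\ve). \]
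Together with its mirror version, this gives $\sup_Q|\delta U|\le K\delta_0+Kr\sup_Q|\delta U|$.
Uniqueness and uniform stability follow.

\v{\bf 3.} We show that $f,g$ are $\C^1$. At a point of the graph of $f$, for a given
datum, take the gap between the upper and lower limits of the difference quotients of
$f$, as both arguments and the datum converge. Let ${\rm osc}f$ be the supremum of these
gaps, and define ${\rm osc}\,g$ likewise.

Linearizing the ODE as in Lemma~2, we see that the difference quotient of $A$ between
two nearby columns equals
\[ \mathcal A_0+\mathcal A_1|q|+o(1), \]
where $q$ is the difference quotient of $f$ between the same columns. Here
$\mathcal A_0,\mathcal A_1$ are continuous, $|\mathcal A_0|\ge\kappa$,
$|\mathcal A_1|\le Kr$, and $\mathcal A_1=0$ below the graph of $f$. Since $A_Y$ is
continuous, this implies ${\rm osc}\,g\le Kr\,{\rm osc}f$. By symmetry both vanish.
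Thus $f'$ and $g'$ exist and are jointly continuous with respect to the point and the
datum. In particular, (\ref{phi}) holds.

\v{\bf 4.} Let $j(X)$ be the jump in (\ref{phi}), and let $j^*(Y)$ be its mirror
version. At the point $(g(Y),Y)$ we have
\[ j^*(Y)=\frac{\gamma^2C_+^4B^4}{|\phi|},\qquad\qquad
\phi=E(Y)+\one_{\{Y>Y_c\}}\,j(g(Y)). \]
The functions $E$ and $B(g(Y),Y)$ are Lipschitz, and are $\C^1$ for $Y\ne Y_c$. The
function $C(g(Y),Y)$ is $\C^1$ and vanishes at $Y_c$. Hence
\[ j^*(Y)=\mathcal G^*\bigl(Y,j(g(Y))\bigr),\qquad j(X)=\mathcal G\bigl(X,j^*(f(X))\bigr), \]
where $\mathcal G,\mathcal G^*$ are $\C^1$, with derivative $O(r)$ in the second
variable. The Picard iterates of this system converge uniformly. Their derivatives solve
a contractive linear recursion with convergent coefficients, so they converge uniformly
as well. Thus $j,j^*$ are $\C^1$ and depend continuously on the datum.

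By Lemma~2, rows and columns have type (T1) in $Q$. There are no vertices, and the
unique crossing satisfies (R3). This completes the proof of Proposition~1. \qed

\section{Localized perturbations}

Let $h$ be small and $0\le\ve\le h^3$. Consider two solutions of the $\ve$-system with
the same $u_0$. Assume that $|\delta u_1|\le Kh^2$ and that $\delta u_1$ is supported in
an interval $I$ of length at most $Kh$. Assume also that the solutions coincide to the
left of the strip $\{X\in I,\ Y\le\bar Y\}$; for $\ve>0$ this is automatic. For a
suitable constant $K_0$, define
\[ \nu(X)=\int^{\bar Y}A_+^2\,\one_{\{|C|\le2K_0h^3\}}\,dY,\qquad\qquad N=\int_I\nu\,dX. \]

\v{\bf Lemma 3.} {\it In the strip one has $|\delta C|\le K_0h^3$, and
$|\delta b|\le Kh^3$ on the rows with $-Y\notin I$. If $X,\tilde X\in I$,
$|\tilde X-X|\le h^{3/2}$ and $a(X,Y)\ge-h^{3/2}$, then
\bel{resp}\begin{aligned}
\tilde a(\tilde X,Y)-a(X,Y)+\delta u_1(\tilde X)
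&=\int^Y\varpi\,\bigl[H(\tilde C(\tilde X,Y'))-H(C(X,Y'))\bigr]dY'\\
&\qquad+O\bigl(|\tilde X-X|+h^3+\sqrt{hN}\bigr),\end{aligned}\eeq
where $0\le\varpi\le KA_+^2(X,Y')$.}

\v{\bf Proof. 1.} On the strip, define
\begin{gather*}
f(X,Y)=\sup_{Y'\le Y}|\delta A_+(X,Y')|,\qquad F(Y)=\int_If\,dX,\qquad
\T=h^3+F(\bar Y)+\sup_Y\int_I|\delta B|\,dX,\\
J=\iint\uA\,|\delta H(C)|\,dXdY,\qquad\qquad \ell(X,Y)=\int^X\uC\,|\delta H(A)|\,dX'.
\end{gather*}
If $\delta H(A)\ne0$ at $(X',Y)$, then the larger of $A,\tilde A$ at this point lies in
$[-\ve,f]$. By Lemma~1(iii), one then has $A_+\le K(f(X',Y)+h)$ at all later points of
the row. Moreover, $\uC(X,Y)\le K\uC(X',Y)$ for $X\ge X'$. Using (\ref{key}) for the last
inequality, we obtain
\bel{ell} A_+\ell\le K(F+h^2),\qquad A_+^2\ell\le K(F+h^3),\qquad
\int\uC\,\ell\,dY\le K\T. \eeq

\v{\bf 2.} Along rows,
\[ |\delta C_X|\le K\bigl(|\delta v|+f+A_+^2|\delta D|\bigr),\qquad
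|\delta D_X|\le K\bigl(|\delta v|+|\delta B|+|\delta C|+\uC\,|\delta H(A)|\bigr). \]
By (\ref{ell}) and Gronwall's inequality,
\bel{dW}\begin{aligned}
|\delta C|&\le K\bigl(h^3+F(Y)+h\T+h\sup|\delta v|\bigr),\\
|\delta D|&\le K\bigl(\T+h\sup|\delta v|+\ell+h^2\one_{\{-Y\in I\}}\bigr).
\end{aligned}\eeq
Inserting these bounds in the two integrals that define $v$, we find
$\sup|\delta v|\le K(\T+h\sup|\delta v|)$. Hence $\sup|\delta v|\le K\T$. Therefore, on
each column,
\bel{coef} \int\Bigl(|\delta\mu|+(A_+^2+h^3)\,|\delta(\gamma D^2)|\Bigr)dY\le K\T. \eeq

\v{\bf 3.} Along columns, (\ref{ell}) and (\ref{dW}) give
\bel{dB} |\delta B|\le K\Bigl(h^2+\T+f+\int^Y\uA\,|\delta H(C)|\,dY'\Bigr). \eeq
To estimate $\delta A_+(X,Y)$ we may assume $A(X,Y)\ge0$, exchanging the two solutions if
necessary. Insert (\ref{dB}) in $\delta A=-\int(\mu\,\delta B+\tilde B\,\delta\mu)$ and
change the order of integration. The last term in (\ref{dB}) acquires the weight
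$\tau\le KA_+\le K(\uA+f)$. Gronwall's inequality then yields
\[ f(X,Y)\le K\Bigl(h^2+\T+\int^Y\uA^2|\delta H(C)|\,dY'\Bigr). \]
By the mirror version of (\ref{key}),
\bel{A2} \int_I\uA^2|\delta H(C)|\,dX\le K\bigl(\sup_X|\delta C|+\ve\bigr). \eeq
Together with (\ref{dW}), this gives $F(Y)\le K(h^3+h\T+\int^YF)$, so that
$F\le K(h^3+h\T)$. Integrating (\ref{dB}) over $I$ we conclude that
\[ \T\le K(h^3+J),\qquad\qquad F+|\delta C|\le K(h^3+hJ). \]
By the Cauchy--Schwarz inequality and (\ref{A2}), $J^2\le Kh(h^3+hJ)$. Hence
$J\le Kh^2$, $F\le Kh^3$ and $|\delta C|\le K_0h^3$. A second use of the Cauchy--Schwarz
inequality gives $J^2\le KhN$.

\v{\bf 4.} In the mirror version of (\ref{var}), the coefficients differ only inside the
strip, where $\tau,\tilde\tau\le Kh$. Hence
$|\delta b|\le K(F+h\T+h^3)\le Kh^3$ when $-Y\notin I$.

Finally, under the assumptions for (\ref{resp}), the bounds (\ref{key}) and (\ref{coef})
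give $\tau,\tilde\tau\le K(A_+(X,Y')+h^{3/2})$. Thus (\ref{resp}) follows from (\ref{var}),
(\ref{coef}), and the Lipschitz continuity of $\tilde\mu$ and $\tilde\gamma\tilde D^2$ in
$X$. \qed

\v{\bf Lemma 4.} {\it In the same setting, let $\ve>0$. Assume that on every column of
the strip
\bel{nf} {\rm meas}\{Y:\ |C|\le r\}\le Kr^{0.4}\qquad\hbox{for }h^3\le r\le Kh. \eeq
Let $\rho=K_1h^{2.1}$, with $K_1$ large. If $|\ba(X,Y)|\le Kh^2$ and $\delta u_1$ equals a
constant $\lambda$ on $[X-\rho,X+\rho]\subset I$, then there exists $\tilde X$ such that
\bel{shift} |\tilde X-X|\le\rho,\qquad\qquad
\bigl|\tilde\ba(\tilde X,Y)-\ba(X,Y)+(\lambda,0)\bigr|\le K\rho. \eeq}

\noindent{\bf Proof.} Since $|\delta C|\le K_0h^3$, the bound (\ref{nf}) holds for both
solutions. The rows that contribute to $N$ satisfy $|C|\le Kh$ throughout the strip.
Hence $N\le Kh^{3.4}$ by (\ref{key}), and $\sqrt{hN}\le Kh^{2.2}$.

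Apply (\ref{resp}) with $\tilde X=X-\rho$, and consider a row where the integrand is
negative. Since $H(\tilde C)$ is nonincreasing in $X$, we must have $|C(X,Y')|\le Kh^3$.
If $A(X,Y')\ge h^{0.45}$, then $A\ge\kappa h^{0.45}$ on $[X-\rho,X]$, by (\ref{mono}).
This would give $C(X-\rho,Y')\ge\kappa\rho h^{0.9}-Kh^3>K_0h^3$, and so
$\tilde C(X-\rho,Y')>0$, which is impossible. Hence $\varpi\le Kh^{0.9}$ on these rows, and
their measure is at most $Kh^{1.2}$. We have proved that
\[ \tilde a(X-\rho,Y)\ge a(X,Y)-\lambda-K\rho, \]
using only the lower bound $a(X,Y)\ge-h^{3/2}$.

Exchanging the two solutions gives $\tilde a(X+\rho,Y)\le a(X,Y)-\lambda+K\rho$, because
this is trivial when $\tilde a(X+\rho,Y)<-h^{3/2}$. The intermediate value theorem now
provides $\tilde X$. The second component of (\ref{shift}) follows from Lemma~3, since
$b\ge1$ on the rows with $-Y\in I$. \qed

\section{Random perturbations}

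Fix $d\in\U$ and $L>0$. Choose $\chi\in\C_c^\infty(]-2,8[)$ with $\chi=1$ on $[-1,2]$ and
$\chi(y)=y$ on $[4,7]$. Let $\sigma_n=2^{-n}$ and $h_n=\sigma_n^{0.49}$. Define the datum
$d^\omega=(u_0,u_1^\omega)$ by
\bel{rand} u_1^\omega(x)=u_1(x)+\sum_{n\ge n_0}\ \sum_{|jh_n|\le L+30}
\sigma_n\,\omega_{nj}\,\chi\Bigl(\frac x{h_n}-j\Bigr). \eeq
The $\omega_{nj}$ are independent, with a common smooth density supported in $[-1,1]$.
Since $\sigma_n/h_n^2=\sigma_n^{0.02}$, the map $\omega\mapsto d^\omega\in\U$ is continuous
for the product topology. Moreover, $d^\omega$ is uniformly close to $d$ when $n_0$ is
large.

At a given level $n$ we write $\sigma=\sigma_n$, $h=h_n$, $I_j=[jh,(j+1)h]$ and
$\lambda_j=\sigma\omega_{nj}$. Changing a single $\lambda_j$ is a perturbation of the kind
studied in Section~4, with $\rho=K_1\sigma^{1.029}$.

\v{\bf Proposition 2.} {\it For a.e.\ $\omega$ there is a continuous map $\ba=(a,b)$ with
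the following properties. At all points of $\Delta_L$ that are regular for $d^\omega$, one
has $a\asymp A$ and $b\asymp C$. If $\ba(X_*,Y_*)=0$ at a point of $\Delta_L$, then for all
small $|r|$
\bel{lower} |a(X_*+r,Y_*)|\ge|r|^{1.02},\qquad\qquad|b(X_*,Y_*+r)|\ge|r|^{1.02}. \eeq}

In the next three subsections, $\ba$ refers to the solution of the $\ve$-system with
$\ve>0$ and datum $d^\omega$, on the square $[-L-10,L+10]^2$. All constants are
independent of $\ve$.

\subsection{Flat sets are small.}

{\bf Lemma 5.} {\it Let $r$ be small and $\ve\le r^2$. With probability at least
$1-r^{10}$, one has ${\rm meas}\{X:|a|\le r\}\le r^{0.4}$ on every row, and
${\rm meas}\{Y:|b|\le r\}\le r^{0.4}$ on every column.}

\v{\bf Proof.} Fix a row and let $\mathcal F(s)={\rm meas}\{X:|a(X,Y)|\le s\}$. Fix a level
$n$ with $\ve\le h^3$, and put $s=\sigma^{1.02}$. Let $N_j$ be the integral of $\nu$ over
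the support of the $j$-th bump. Call $X\in I_j$ {\it counted} if
\[ |a(X,Y)|\le s,\qquad\nu(X)\le s,\qquad hN_j\le s^2. \]
By (\ref{key}), $\int\nu\,dX\le Kh^3$. Hence the points with $|a|\le s$ that are not
counted have measure at most $K(h^3/s+h^5/s^2)\le K\sigma^{0.41}$.

If $X$ is counted for one value of $\lambda_j$, then (\ref{resp}) with $\tilde X=X$ gives
$\tilde a(X,Y)=\lambda_j-\tilde\lambda_j+O(s)$ for every other value. Thus $X$ is counted
with conditional probability at most $Ks/\sigma$, and only if $|a(X,Y)|\le K\sigma$ for all
values of $\lambda_j$.

Let $Z_j\in[0,h]$ be the measure of the counted points of $I_j$. Restrict $j$ to one
residue class modulo $12$, so that the bumps are disjoint, and condition on all
coefficients outside this class. Then $Z_j$ does not depend on the later coefficients in
the class. Let $\mathbb E_j$ be the expectation with respect to $\lambda_j$. We have shown
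that
\[ \sum_j\mathbb E_jZ_j\le K(s/\sigma)\,\mathcal F(K\sigma). \]
Since $e^y\le1+2y$ on $[0,1]$, the variable $\exp\bigl(\sum_j(Z_j-2\mathbb E_jZ_j)/h\bigr)$
has mean at most $1$. Therefore, outside an event of probability
$12\exp(-\sigma^{-0.01})$,
\[ \mathcal F(\sigma^{1.02})\le K\sigma^{0.02}\mathcal F(K\sigma)+K\sigma^{0.41}. \]
Iterate this inequality $30$ times, starting from the scale $Kr$ and ending with the
trivial bound $\mathcal F\le K$. Since $1.02^{-30}<0.56$ and $0.41/1.02>0.401$, we obtain
$\mathcal F(Kr)\le Kr^{0.401}$. The exceptional probability is smaller than any power of
$r$. Finally, apply this to a grid of rows with spacing $r$, and recall that $a$ is
Lipschitz in $Y$. \qed

We say that the solution is {\it good at level $n$} if the conclusion of Lemma~5 holds
for all dyadic $r\in[\sigma^{1.5},\sigma^{0.4}]$. If $\ve\le\sigma^3$, this fails with
probability at most $K\sigma^4$. For a good solution, (\ref{nf}) holds. Moreover, by
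(\ref{var}) and (\ref{mono}),
\bel{holder} |\ba(P)-\ba(P')|\le K\sigma^{0.4}\qquad\hbox{whenever }|P-P'|\le\sigma. \eeq
Indeed, the values of $H(C)$ on two columns at distance at most $\sigma$ can differ only on
rows where $|C|\le K\sigma$.

\subsection{The expected number of crossings.}

{\bf Lemma 6.} {\it Fix $K_2$, and let $s$ be small and dyadic, with $\ve\le s^3$. In a grid
of side $s$, consider the squares that lie within distance $s$ of a point of
$[-L-2,L+2]^2$ where $|\ba|\le K_2s$. Their expected number is bounded independently of $s$.}

\v{\bf Proof. 1.} Extend $\ba$ to $\R^2$ by composing it with the projection on the square.
By (\ref{mono}),
\[ \langle\ba(P)-\ba(P'),\,P-P'\rangle\le K|P-P'|^2. \]
For a small fixed $\eta>0$, the map $\mathcal M(P)=P-\eta\,\ba(P)$ is thus continuous and
strongly monotone. It is a homeomorphism of $\R^2$ whose inverse is $2$-Lipschitz \cite{M}.
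Hence the map
\[ \by=\ba\circ\mathcal M^{-1}=(\mathcal M^{-1}-{\rm id})/\eta \]
is Lipschitz, with a deterministic constant.

Let $k_s(y)=s^{-1}(1-|y|/s)_+$. Let $\zeta_s$ be a smooth cutoff equal to $1$ on the square
of half-side $L+3+10s^{0.4}$ and supported in the square of half-side $L+3+11s^{0.4}$.
Then $\zeta_{s/2}\le\zeta_s$. Define
\[ \Psi(s)=\mathbb E\int\zeta_s(\xi)\,k_s(y_1(\xi))\,k_s(y_2(\xi))\,d\xi. \]
If $|\ba(P)|\le K_2s$, then $|\by|\le Ks$ on a disc of radius $s$, within distance $Ks$ of
$P$. It therefore suffices to show that $\Psi$ is bounded.

\v{\bf 2.} Choose the level $n$ so that $\sigma^{1.005}\asymp s$. Split $\zeta_s$ into
pieces $\zeta$, supported where $\xi_1/h-j\in[-\frac12,\frac32]$, whose derivatives of order
$i\le2$ are $O(h^{-i})$. For a given piece, freeze all coefficients except
$\lambda=\lambda_j$, and call $\varrho$ its density.

Assume that the solution is good at level $n$ for at least one value of $\lambda$. The
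opposite case contributes in total at most $K\sigma^4/s^2\le Ks$. By Lemma~3, the bound
(\ref{nf}) then holds for every $\lambda$. Put $e_1=(1,0)$ and
\[ \bg_\lambda(\xi)=\by_\lambda(\xi+\eta\lambda e_1)+\lambda e_1. \]
By Lemma~4 and the Lipschitz continuity of $\by$, for $\xi$ within distance $K\sigma$ of the
support of $\zeta$,
\bel{g} |\bg_\lambda(\xi)|\le K\sigma\qquad\Longrightarrow\qquad
|\bg_{\tilde\lambda}(\xi)-\bg_\lambda(\xi)|\le K\rho\quad\hbox{for all }\tilde\lambda. \eeq

For $r,r'\in\{s,s/2\}$, a translation gives
\[ \mathbb E_j\int\zeta\,k_r(y_1)k_{r'}(y_2)\,d\xi=
\iint\varrho(\lambda)\,\zeta(\xi+\eta\lambda e_1)\,k_r(g_{\lambda,1}-\lambda)\,
k_{r'}(g_{\lambda,2})\,d\lambda\,d\xi. \]
Let $E$ be the set of points $\xi$ within distance $K\sigma$ of the support of $\zeta$ where
$|\bg_0(\xi)|\le K\sigma$. By (\ref{g}), replacing $\bg_\lambda$ with $\bg_0$ changes the
integral by at most $K\rho\,\sigma^{-1}s^{-2}\,{\rm meas}(E)$.

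After this replacement, the integral in $\lambda$ is the convolution of the even kernel
$k_r$ with a function whose second derivative is $O(\sigma^{-3})$. Passing from $r=s$ to
$r=s/2$ therefore changes the result by at most $Ks\,\sigma^{-3}\,{\rm meas}(E)$.

\v{\bf 3.} By (\ref{g}), for every $\lambda$ one has $|\by_\lambda|\le K\sigma$ on a
translate of $E$. Summing over $j$, the expected total measure of the sets $E$ is at most
$K\sigma^2\Psi(s')$, for a dyadic $s'\asymp\sigma$. Repeating the argument for the second
component, we obtain
\[ \Psi(s/2)\le\Psi(s)+K\Bigl(\frac{\rho\sigma}{s^2}+\frac s\sigma\Bigr)\Psi(s')+Ks
\le\Psi(s)+Ks^{0.004}\,\Psi(s')+Ks. \]
Here $s'>s$, and $s^{0.004}$ is summable over dyadic $s$. Hence $\Psi$ is bounded. \qed

\subsection{Approximate crossings are true crossings.}
At level $n$, set $s=\sigma^{1.01}$. We say that {\it $a$ touches at $P=(X,Y)$} if
$|a(P)|<s$, $|b(P)|<\sigma$, and one of the two inequalities $a(\cdot,Y)>-s$,
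$a(\cdot,Y)<s$ holds on the whole interval $[X-\sigma,X+\sigma]$.

\v{\bf Lemma 7.} {\it If $\ve\le\sigma^3$, the probability that $a$ or $b$ touches at some
point of $[-L-1,L+1]^2$ is at most $K\sigma^{0.01}$.}

\v{\bf Proof.} Fix a square of a grid of side $\sigma/2$, whose projection on the $X$-axis
meets $I_j$. Freeze all coefficients except $\lambda_j$. Assume that, for two values
$\lambda$ and $\tilde\lambda$, the solution is good at level $n$ and $a$ touches at points
$P$ and $\tilde P$ of this square, with the same one of the two inequalities.

By Lemma~4 there is $X'$ within distance $\rho$ of $X$ such that
$\tilde a(X',Y)=\lambda-\tilde\lambda+O(s)$. By (\ref{holder}),
$|\tilde b|\le K\sigma^{0.4}$ near the square. Hence (\ref{mono}) gives
$|\tilde a(X',Y)-\tilde a(X',\tilde Y)|\le K\sigma^{1.8}$. Since $\tilde a$ touches at
$\tilde P$, we obtain a one-sided bound on $\lambda-\tilde\lambda$. Exchanging the two values
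yields $|\lambda-\tilde\lambda|\le Ks$.

The conditional probability of a touching in this square, for a good solution, is thus at
most $Ks/\sigma$. By Lemma~4 it vanishes unless, for every value of $\lambda_j$, the square
lies within distance $\rho$ of a point where $|\ba|\le K\sigma$. Summing over the squares and
using Lemma~6 proves the claim. \qed

\subsection{Proof of Proposition 2.}
{\bf 1.} By (\ref{holder}), the joint laws of $(\omega,\ba)$ are tight as $\ve\to0$, when
$\ba$ carries the uniform topology. Take a weak limit. Its first marginal is the law of
$\omega$. Each point $(\omega,\ba)$ in its support is a uniform limit of approximations
whose data converge to $d^\omega$. By (R1) and Lemma~1, it follows that $a\asymp A$ and
$b\asymp C$ at regular points. The bounds (\ref{mono}), with $b$ in place of $C$, also pass to
the limit.

Touching and the failure of (\ref{holder}) are open events. The number of open squares of
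side $2s$, centered at grid points, that contain a point with $|\ba|<s$ is lower
semicontinuous. Hence the above estimates remain valid for the limit law, at all small
scales. By the Borel--Cantelli lemma and Fatou's lemma, almost surely:
\begin{itemize}
\item[(a)] $\ba$ is H\"older continuous with exponent $0.4$;
\item[(b)] there is no touching at any sufficiently large level;
\item[(c)] $\ba$ has finitely many zeros in $[-L-1,L+1]^2$.
\end{itemize}
For a.e.\ $\omega$ we can therefore choose $\ba$ with all these properties.

\v{\bf 2.} Let $\ba(P_*)=0$ with $P_*=(X_*,Y_*)$. Assume that $|a(X,Y_*)|<r^{1.02}$, where
$r=|X-X_*|>0$ is very small. Choose a level with $r/8\le\sigma<r/4$. Within distance $2r$ of
$P_*$ one has $|\ba|\le Kr^{0.4}$. By (\ref{mono}), in this region $a$ varies along columns,
and $b$ along rows, by at most $Kr^{1.8}<s/2$. In particular, both $|a|$ and $|b|$ are smaller
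than $s$ at $(X,Y_*)$.

By (b), there are $X^\pm$ within distance $\sigma$ of $X$, and $Y^\pm$ within distance
$\sigma$ of $Y_*$, such that
\[ \pm a(X^\pm,Y_*)\ge s,\qquad\qquad\pm b(X,Y^\pm)\ge s. \]
These signs persist along the four sides of the rectangle determined by $X^\pm,Y^\pm$. By the
Poincar\'e--Miranda theorem, $\ba$ has a zero in this rectangle. It is distinct from $P_*$ and
lies within distance $2r$ of it. For small $r$ this contradicts (c). Hence (\ref{lower})
holds. \qed

\section{Proof of Theorem 2}

We first show that, for a.e.\ $\omega$, every point of $\Delta_L$ is regular for $d^\omega$.

If this fails for some $\omega$, take a non-regular point $P$ that minimizes $X+Y$. Then all
points of $\Delta(P)\setminus\{P\}$ are regular. By Proposition~1, either (R2) or (R3) fails at
$P$, possibly in mirror form. We call $(\omega,P)$ a {\it first failure}.

First failures will be divided into finitely many types. For each type, we show that every
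first failure has a neighborhood in which all first failures of that type have $\omega$ in a
fixed null set. By the Lindel\"of property, this suffices. Neighborhoods $\N$ of $\omega$ are
taken to be products of intervals, restricting only finitely many coefficients.

\subsection{Corresponding columns.}
Let $(X_*,Y_0)$ be a regular point where $A>0$ and $C>0$. For a small $\N$ and a small interval
$I_0$ around $X_*$, one has $A\ge\kappa$ on $I_0\times\{Y\le Y_0\}$. Consider two data in $\N$
that differ in one coefficient, whose bump is supported in $I\subset I_0$.

Two columns $X,\tilde X\in I$ will be called {\it corresponding} if $X=\tilde X$ in case (T1),
or if they are the two marked columns in case (T2). Let $e$ be the supremum of $|\delta C|$ on
$I\times\{Y\le Y_0\}$. We claim that
\bel{corr} |\tilde X-X|+{\rm meas}\bigl\{Y\le Y_0:\ H(\tilde C(\tilde X,Y))\ne H(C(X,Y))\bigr\}
\le Ke. \eeq

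Indeed, the marked rows that meet this region originate to its left, so they are the same for
both data. In case (T2), the abscissa of the $z$-vertex is either the zero of $C$ on such a row,
or an extreme value of the function of $Y$ whose graph is $\{C=0\}$. Since $C_X\le-\kappa$ near
$z$-points, it moves by at most $Ke$. Near the vertex, the signs of $C$ on the two columns agree,
except at isolated points. All other $z$-points on the column are simple zeros of $C(X,\cdot)$,
by (R2), and they also move by at most $Ke$. This proves (\ref{corr}).

\subsection{Failure on a singular curve.}
Let $P=(X_*,Y_*)$ be a $w$-point where (R2) fails.

\v{\bf 1.} Choose $Y_0<Y_*<Y_1$, together with $I_0$ and $\N$, so that $C\ge\kappa$ on
$I_0\times[Y_0,Y_1]$ and $A(\cdot,Y_0)>0>A(\cdot,Y_1)$ on $I_0$. By Proposition~1 we can assume
that solutions are unique, and columns tame, on this rectangle. Put $\Phi(X)=\phi(X,Y_1)$. This
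is the value of $\phi$ at the $w$-point of the column $X$.

Change one coefficient from $\lambda$ to $\tilde\lambda$, and let $\ell=|\tilde\lambda-\lambda|$.
Assume that the bump is supported in $I\subset I_0$. The constants below do not depend on $h$.

Below $Y_0$ one has $\delta H(A)=0$ and $A\ge\kappa$. By (\ref{key}), on each row
$\int_I|\delta H(C)|\,dX\le K\sup_X|\delta C|$. Using the equation for $v_X$, we get
\[ \sup_X|\delta W|\le K\int_I|\delta V|\,dX+K\ell\,\one_{\{-Y\in I\}},\qquad
\int_I\sup_{Y'\le Y}|\delta V|\,dX\le Kh\ell+K\int^Y\sup_X|\delta W|\,dY'. \]
Apply Gronwall's inequality below $Y_0$, and argue as in (\ref{L1}) above $Y_0$. This gives
\bel{lip} \int_I\sup_Y|\delta V|\,dX+\int\sup_X|\delta W|\,dY+\sup|\delta v|\le Kh\ell. \eeq
Below $Y_0$ we also have $|\delta C|\le Kh\ell$ and, on the rows with $-Y\notin I$,
$|\delta W|\le Kh\ell$. These rows contain no $w$-points within the strip. Hence the mirror version
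of (\ref{phi}) shows that $\psi$, and its finite one-sided limits, change by $O(h\ell)$ near the
$z$-points.

On corresponding columns, (\ref{corr}) and (\ref{lip}) give $|\delta V|\le K\ell$. The integral and
the jumps in (\ref{phi}) therefore change by $O(\ell)$. At a $z$-vertex the same is true for the
one-sided limits of the jumps, except for those which are infinite for all data in $\N$. By
(\ref{phi0}) and (\ref{var}) we conclude that, on corresponding columns,
\bel{tilt} \delta\Phi=c(u_0)^{-1/2}(\delta u_1)'(X)+O(\ell),\qquad\qquad
\delta a=-\delta u_1(X)+O(h\ell). \eeq
In case (T2), the first relation applies to each finite limit $\Phi^\pm$.

\v{\bf 2.} Assume that the column is unmarked and $\Phi=\Phi'=0$ at $X_*$. Choose a bump with $h$
small, whose linear part contains a compact neighborhood $I'$ of $X_*$. There
$(\delta u_1)'=(\tilde\lambda-\lambda)/h$, so that by (\ref{tilt})
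\[ |\Phi(X;\tilde\lambda)-\Phi(X;\lambda)|\ge|\tilde\lambda-\lambda|,\qquad X\in I'. \]
Freeze the other coefficients. Let $E$ be the set of $X\in I'$ for which $\Phi=\Phi'=0$ at some
value $\lambda(X)$, necessarily unique. For $X,X'\in E$,
\[ |\lambda(X')-\lambda(X)|\le|\Phi(X';\lambda(X))|=o(|X'-X|)\qquad\hbox{as }X'\to X. \]
Thus $\lambda(\cdot)$ has zero derivative relative to $E$, and $\lambda(E)$ is a null set. The set
of $\omega\in\N$ for which $\Phi$ has a degenerate zero in $I'$ is relatively closed. By Fubini's
theorem it is null.

\v{\bf 3.} Assume that the column is marked and $\Phi^+=0$ or $\Phi^-=0$. With the same choice of the
bump, this limit is strictly increasing in $\lambda$. It thus vanishes only on a null subset of $\N$.

\v{\bf 4.} In the remaining case, $P$ is a vertex which satisfies the first part of (R2), but its row
is already marked. As in Section~3.2, nearby data have exactly one vertex near $P$. Choose a bump with
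$h$ small, which is constant near $X_*$, and shrink $\N$ so that this vertex stays in the constant part.

The marked row originates to the left of the bump, so its height does not depend on $\lambda$. The
height of the vertex is the value of $Y^w$ on the marked column, or an extreme value of $Y^w$ over a
fixed interval. By (\ref{tilt}), it is strictly decreasing in $\lambda$. The two heights thus agree only
on a null subset of $\N$.

\subsection{Failure at a crossing.}
Let $P=(X_*,Y_*)$ be a crossing. We can assume that $\omega$ satisfies Proposition~2. By continuity
$\ba(P)=0$. Hence the inequality in (R3) and its mirror version both hold. The only possible failure is
that one of the two lines through $P$ is marked. By symmetry, let it be the column.

Just below $P$ one has $C\ne0$. If $C<0$ there, then $A=0$ down to the lower end of this interval. That
end would be an earlier crossing on a marked column, which is impossible. Hence $C>0$ and $A>0$ just below
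$P$.

Take a rational $Y_0<Y_*$ close to $Y_*$, and $\N$ as in Section~6.1. Let $X_v(\omega)$ be the marked
column. Let $Y_*(\omega)$ be the supremum of the heights of its regular points, which is a lower
semicontinuous function. Call $\Z$ the Borel set of $\omega\in\N$ for which $A$ and $C$ tend to zero as
$Y\uparrow Y_*$ along this column, and
\bel{Cl} C(X_v,Y)\ge(Y_*-Y)^{1.1}\qquad\hbox{for }Y_0\le Y<Y_*. \eeq
Countably many such sets cover all the failures considered here. We show that $\Z$ is null.

Fix a large level $n$. Take two points of $\Z$ that differ only in $\lambda_j$, both with $X_v\in I_j$, and
say $Y_*\le\tilde Y_*$. Below the height $Y_*$, the two solutions coincide to the left of the bump, by
(R1). Hence Lemma~3 applies, with $\ve=0$.

By (R2), the zeros of $C(X_v,\cdot)$ below $Y_0$ have order at most two, uniformly on $\N$. Together with
(\ref{Cl}), this gives ${\rm meas}\{|C(X_v,\cdot)|\le Kh\}\le Kh^{1/2}$. Therefore $\sqrt{hN}\le Kh^{2.2}$.
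Between $Y_0$ and $Y_*$, both $C$ and $\tilde C$ are positive on the marked columns. Thus (\ref{resp}) and
(\ref{corr}) yield
\[ \tilde a(\tilde X_v,Y_*)=\lambda-\tilde\lambda+O(h^{2.2}). \]
On the other hand, $(\tilde Y_*-Y_*)^{1.1}\le\tilde C(\tilde X_v,Y_*)\le Kh^3$. Since $\tilde a$ vanishes at
the height $\tilde Y_*$, it follows that $|\tilde a(\tilde X_v,Y_*)|\le Kh^{2.7}$. Hence
$|\tilde\lambda-\lambda|\le Kh^{2.2}$.

The conditional probability of $\Z\cap\{X_v\in I_j\}$ is therefore at most $Kh^{2.2}/\sigma\le Kh^{0.15}$.
By (\ref{corr}), it vanishes unless $X_v\in I_{j-1}\cup I_j\cup I_{j+1}$ for all values of $\lambda_j$.
Summing over $j$ gives $\mathbb P(\Z)\le Kh^{0.15}$. Letting $n\to\infty$ shows that $\Z$ is null.

Since $n_0$ in (\ref{rand}) is arbitrary, we have proved: {\it for every $L$, the data for which all points
of $\Delta_L$ are regular form an open dense subset of $\U$.}

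\subsection{Return to the original variables.}

{\bf 1.} Assume that all points of $\Delta_L$ are regular. By compactness and the local descriptions in
Section~3, there are finitely many vertices, crossings and marked lines. Their number is locally constant,
and they depend continuously on the data.

The map $\Lambda:(X,Y)\mapsto(x,t)$ satisfies
\[ x_X=c\,t_X=\tfrac12\sqrt c\,A_+^2,\qquad\qquad-x_Y=c\,t_Y=\tfrac12\sqrt c\,C_+^2. \]
By monotonicity, two points $(X,Y)$ and $(X',Y')$ have the same image only if $\Lambda$ is constant on the
segments joining them to $(\max\{X,X'\},\max\{Y,Y'\})$. Hence $\Lambda$ is a $\C^1$ diffeomorphism on
$\Omega=\{A>0,\ C>0\}$, and no point outside $\Omega$ is mapped into $\Lambda(\Omega)$. On $\Omega$ the
functions $R=B/A$ and $S=D/C$ are continuous, and they are $\C^1$ off the marked lines. Thus $u$ is $\C^1$ on
$\Lambda(\Omega)$, and $\C^2$ off the images of these lines. These images are the weak arcs.

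\v{\bf 2.} The weak arcs are true singularities. Indeed, if $\psi=0$ at a $z$-vertex on an unmarked row, then
exactly one of the limits $\phi^\pm$ above it is infinite. If the row is marked, then (\ref{phi}) gives
\[ \phi^+-\phi^-=\gamma^2A^4D^4\Bigl(\frac1{\psi^-}-\frac1{\psi^+}\Bigr). \]
This difference does not change further along the column. By induction, $\phi^+\ne\phi^-$ on every marked
column. Since $\phi=A^2R_X$, the solution $u$ cannot be $\C^2$ near a weak arc.

\v{\bf 3.} Each maximal interval of a row on which $A\le0$ is mapped to a single point. As $Y$ increases,
these intervals can only grow. Their endpoints move continuously along $\{A=0\}$, where $x_X=t_X=0$. Hence
the images describe backward characteristics, along which $R$ blows up. These are the strong backward arcs.

An interval is born at a local minimum of $Y^w$, and two intervals join at a local maximum. Both events
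occur only at vertices. A marked column leaves $\Omega$ for good at its $w$-point, which is a vertex. Every
$w$-vertex marks its row.

By the description of the fibers of $\Lambda$, two backward arcs meet only at the image of a $w$-vertex. No
other forward arc passes through this point: there $C>0$, and by (R2) the row is not already marked. Hence
all remaining intersections are transversal and interior to both arcs, and they persist under perturbation.
This gives (i)--(iii) within $\Lambda(\Delta_L)$.

\v{\bf 4.} Finally, let $d\in\U$ and $T$ be given. For data in a small neighborhood of $d$, the functions
$u_0,R_0,S_0$ are as small as we wish outside a fixed interval. Consider a triangle whose base lies outside
this interval and has length $4c(0)(T+1)$. By (\ref{sys}), on this triangle $B$ and $D$ remain small, while
$A$ and $C$ remain close to $c(0)^{-1/4}$. The solution there is unique and $\C^2$, and $t>T$ at the apex.
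Hence there is an $L$ such that, for all data in this neighborhood, the singularities with $t\le T$ lie in
the interior of $\Lambda(\Delta_L)$.

In this neighborhood, consider the data for which all points of $\Delta_L$ are regular, and no vertex or
intersection of arcs lies on the line $t=T$. They form an open set, on which all conclusions of Theorem~2
hold.

This set is also dense. Indeed, take a datum which is regular on $\Delta_L$, and replace it on $[-L-1,L+1]$
by $(u_0(\beta x),\beta u_1(\beta x))$, using a cutoff outside this interval. For $\beta$ close to $1$ this is
a small perturbation in $\U$. It divides the times of the finitely many vertices and intersections by $\beta$,
so it moves them off the line $t=T$.

The union of these open sets, over all $d\in\U$, is the required set $\D$. \qed

\begin{thebibliography}{99}

\bibitem{ACHS} S.~J.~Armstrong, G.~Chen, T.~Huang, and Y.~Shen, Regularity of structurally stable cusp
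singularities for two families of quasilinear wave-type equations, arXiv:2609.12926.

\bibitem{BC} A.~Bressan and G.~Chen, Generic regularity of conservative solutions to a nonlinear wave
equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 34} (2017), 335--354.

\bibitem{BCZ} A.~Bressan, G.~Chen, and Q.~Zhang, Unique conservative solutions to a variational wave
equation, {\it Arch. Ration. Mech. Anal.} {\bf 217} (2015), 1069--1101.

\bibitem{BH} A.~Bressan and T.~Huang, Representation of dissipative solutions to a nonlinear variational
wave equation, {\it Commun. Math. Sci.} {\bf 14} (2016), 31--53.

\bibitem{BHY} A.~Bressan, T.~Huang, and F.~Yu, Structurally stable singularities for a nonlinear wave
equation, {\it Bull. Inst. Math. Acad. Sin.} {\bf 10} (2015), 449--478.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation,
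{\it Comm. Math. Phys.} {\bf 266} (2006), 471--497.

\bibitem{CS} L.~Caravenna and L.~V.~Spinolo, Schaeffer's regularity theorem for scalar conservation laws
does not extend to systems, {\it Indiana Univ. Math. J.} {\bf 66} (2017), 101--160.

\bibitem{DG} C.~M.~Dafermos and X.~Geng, Generalized characteristics, uniqueness and regularity of solutions
in a hyperbolic system of conservation laws, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 8}
(1991), 231--269.

\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter, and Y.~Zheng, Singularities of a variational wave equation,
{\it J. Differential Equations} {\bf 129} (1996), 49--78.

\bibitem{HR} H.~Holden and X.~Raynaud, Global semigroup of conservative solutions of the nonlinear
variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 201} (2011), 871--964.

\bibitem{HSY} B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, Prevalence: a translation-invariant ``almost every'' on
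infinite-dimensional spaces, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 217--238.

\bibitem{M} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space, {\it Duke Math. J.} {\bf 29} (1962),
341--346.

\bibitem{S} D.~G.~Schaeffer, A regularity theorem for conservation laws, {\it Adv. Math.} {\bf 11} (1973),
368--386.

\bibitem{W} F.~Wegner, Bounds on the density of states in disordered systems, {\it Z. Phys. B} {\bf 44}
(1981), 9--15.

\bibitem{ZZ1} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation,
{\it Arch. Ration. Mech. Anal.} {\bf 166} (2003), 303--319.

\bibitem{ZZ2} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general
data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 22} (2005), 207--226.

\end{thebibliography}
\end{document}
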